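\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\df}{{\rm def}}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic random graphs: Hamilton cycles and perfect matchings]{Hyperbolic random graphs:\\ sharp thresholds for Hamilton cycles and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hyperbolic random graph is a spatial model for complex networks with two parameters, $\alpha$ and $\nu$. Fountoulakis, Mitsche, M\"uller and Schepers proved that for $\alpha<1/2$ it is Hamiltonian when $\nu$ is large and is not when $\nu$ is small. They conjectured that a single critical value of $\nu$ separates the two behaviors, and they asked what happens at $\alpha=1/2$. We prove the conjecture, we extend it to $\alpha=1/2$, and we obtain the same result for perfect matchings. The critical value is the point where a {\it self-averaging} quantity, the density of paths needed to cover the graph, vanishes. Below it every cycle misses a positive fraction of the vertices. Above it, for $\alpha<1/2$, the probability that there is no Hamilton cycle is $\exp\{-\Theta(n^{1-2\alpha})\}$.

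\medskip

\noindent\emph{AMS subject classification (2020 MSC)}: 05C80, 05C45, 05C70, 60D05.
\end{abstract}

\maketitle

\section{Introduction}

Placing the nodes of a random graph in a metric space is a natural way to reproduce several features of real networks at the same time. One of the most studied models of this kind is the hyperbolic random graph of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a \cite{KPKVB10}. Its degrees and clustering \cite{GPP12}, its largest component \cite{BFM15,FM18} and its diameter \cite{MS19} are by now well understood. Much less is known about its spanning subgraphs. The two basic examples are Hamilton cycles and perfect matchings, and in the classical models they are governed by local conditions:
\begin{itemize}
\item {\it Erd\H{o}s--R\'enyi graph}: Perfect matchings appear when isolated vertices disappear \cite{ER66}, and Hamilton cycles appear when the minimum degree reaches two \cite{KS83}.

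\smallskip

\item {\it Random geometric graph}: Hamiltonicity has a sharp threshold \cite{DMP07}, and the graph becomes Hamiltonian as soon as it is $2$-connected \cite{BBKMW11,MPW11}.
\end{itemize}

The hyperbolic random graph has $n$ vertices and two parameters. The first, $\alpha>0$, tunes the inhomogeneity of the degrees, and the second, $\nu>0$, tunes the density of edges. For $\alpha>1/2$ a positive fraction of the vertices is isolated \cite{GPP12}, which rules out both spanning structures. For $\alpha<1/2$ the graph is connected asymptotically almost surely (a.a.s.), while for $\alpha=1/2$ the limiting probability of connectivity depends on $\nu$ \cite{BFM16}.

\smallskip

Hamilton cycles and perfect matchings in this model were first studied by Fountoulakis, Mitsche, M\"uller and Schepers \cite{FMMS21}. For every $\alpha<1/2$ they showed that a.a.s.~there is no perfect matching if $\nu$ is small enough, and that a.a.s.~there is a Hamilton cycle if $\nu$ is large enough. The obstruction for small $\nu$ is of a collective nature: all degrees diverge, but too many peripheral vertices compete for the same central neighbors. It is conjectured in \cite{FMMS21} that for each $\alpha<1/2$ there is a constant $\nu_c(\alpha)$ such that the graph is a.a.s.~not Hamiltonian for $\nu<\nu_c$ and a.a.s.~Hamiltonian for $\nu>\nu_c$. The same paper asks whether a large $\nu$ makes the graph Hamiltonian also when $\alpha=1/2$. To our knowledge both problems have remained open, and \cite{FMMS21} is the best result available.

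\subsection{Our contribution}
We solve both problems. For every $\alpha\le1/2$, Hamiltonicity has a sharp threshold at a positive and finite value of $\nu$, and so does the existence of a perfect matching (Theorem \ref{main}). For $\alpha<1/2$ we also determine, up to constants in the exponent, the probability of failure in the whole supercritical phase (Theorem \ref{rate}).

\smallskip

Our starting point is the method used by Dalmau and Salvi \cite{DS21} for the clustering coefficient of scale-free percolation. They cut space into mesoscopic boxes, discard the vertices near the border of a box and those with an edge leaving it, and apply the law of large numbers to the independent pieces that remain. We apply this scheme to the {\it deficiency} of the graph, which counts the ends of an optimal cover by paths, or the vertices missed by an optimal matching. It shows that the deficiency divided by $n$ converges to a constant (Theorem \ref{lln}). For laws of large numbers of this type in Euclidean random geometric graphs see \cite{MP21}. The point where the constant vanishes is a candidate for the threshold which does not depend on $n$.

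\smallskip

The main difficulty is to pass from a deficiency $o(n)$ to a Hamilton cycle at a slightly larger $\nu$. As in the sprinkling method \cite{P76}, the increase of $\nu$ buys some freedom: we can set aside a small fraction of the hubs as a reservoir. The defects to be repaired, however, may be clumped together, and then a small reservoir cannot serve them. To exclude this we use the comparison between the graph and its mesoscopic boxes in the opposite direction. If the limiting constant is zero, a box inherits a cover whose defects come essentially from the edges leaving it (Lemma \ref{restriction}). For $\alpha=1/2$ these defects are spread over all the dyadic distances from the border, and this is enough to repair them. For $\alpha<1/2$ we turn the bound on their expected number into an exponential bound (Lemma \ref{concentration}), which prevents clumping. The reservoir then removes a fixed proportion of the defects at each scale. Finally we join the paths into one cycle, by a refinement of the dyadic tiling of \cite{FMMS21} that also works at $\alpha=1/2$.

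\subsection{Structure of the paper}
Section \ref{secmodel} contains the definitions and the statements. In Section \ref{secdef} we compare the graph with a flat model and prove that the deficiency is self-averaging. The sharpness of the thresholds is proved in Section \ref{secsharp}. Appendix \ref{app} states the two results on Poisson processes that we quote.

\section{Model and main results}\label{secmodel}

\subsection{The model}
Fix $\alpha\in(0,1/2]$ and $\nu>0$, and for $n>\nu$ put $R:=2\log(n/\nu)$. The graph $G_n=G(n;\alpha,\nu)$ is built in two steps:
\begin{itemize}
\item The vertices are $n$ i.i.d.~points of a disk of radius $R$ in the hyperbolic plane of curvature $-1$. Their polar coordinates $r_i,\theta_i$ are independent, $\theta_i$ is uniform on $[0,2\pi)$, and $r_i$ has distribution function
$$
F(r):=\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1}\,,\qquad r\in[0,R]\,.
$$
\item Two vertices are joined by an edge when their hyperbolic distance is at most $R$.
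\end{itemize}
We call a matching perfect if it misses at most one vertex, so that the parity of $n$ plays no role.

\smallskip

The thresholds are expressed through the following flat model, which up to a change of coordinates is the one of \cite{FM18}. Set
$$
\beta:=2\alpha\in(0,1]\,,\qquad \mu(\dd w):=\beta w^{-\beta-1}\,\dd w\quad\mbox{on }[1,\infty)\,.
$$
A point $(x,w)\in\R\times[1,\infty)$ has {\it position} $x$ and {\it weight} $w$. For a finite set $\omega$ of such points and $\lambda>0$, let $\Gamma_\lambda(\omega)$ be the graph on $\omega$ in which $(x,w)$ and $(x',w')$ are adjacent when
$$
|x-x'|\le\lambda ww'\,.
$$
For any configuration $\omega$ we write $\omega_I$ for its points with position in $I$, and $\omega_m:=\omega_{[0,m)}$. Throughout, $\eta$ is a Poisson point process of intensity $\dd x\otimes\mu$. The constants $c,C>0$ may change from line to line. They never depend on $n$ or on the lengths $m,\ell$ of the intervals under consideration.

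\subsection{Results on the deficiency}
Let $b\in\{1,2\}$. A {\it $b$-forest} of a finite graph $G$ is a spanning forest with all degrees at most $b$. Thus a $1$-forest is a matching and a $2$-forest is a partition of the vertices into paths. The {\it deficiency} of $G$ is
$$
\df_b(G):=\min_{\cF}\sum_{v}\big(b-\deg_\cF(v)\big)\,,
$$
where the minimum is over the $b$-forests. So $\df_1$ is the number of vertices missed by a maximum matching and $\df_2$ is twice the least number of paths in a partition. In particular $\df_1\le\df_2/2$.

The deficiency does not increase when edges are added, and it changes by at most $b$ when a vertex is deleted. It is subadditive under partitions of the vertex set, and additive when no edge joins different parts. By Fekete's lemma the limit
$$
f_b(\lambda):=\lim_{m\to\infty}\frac1m\,\E\big[\df_b(\Gamma_\lambda(\eta_m))\big]\in[0,b]
$$
exists, and it is non-increasing in $\lambda$.

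\begin{theorem}\label{lln}
The function $f_b$ is continuous, and it is strictly positive for small $\lambda$. For every $\nu>0$,
$$
\lim_{n\to\infty}\frac{\df_b(G_n)}{n}=f_b(\nu/\pi)\qquad\mbox{in probability.}
$$
\end{theorem}

\subsection{Results on Hamilton cycles and perfect matchings}
Define
$$
\nu_b=\nu_b(\alpha):=\pi\inf\{\lambda>0:\ f_b(\lambda)=0\}\,,\qquad b=1,2\,.
$$
Our main result identifies these two numbers as the thresholds.

\begin{theorem}\label{main}
Let $0<\alpha\le1/2$. Then $0<\nu_1\le\nu_2\le82\pi$, and the following holds.
\begin{itemize}
\item[(a)] If $\nu>\nu_2$, then $G_n$ a.a.s.~has a Hamilton cycle. If $\nu<\nu_2$, there is $c>0$ such that a.a.s.~every cycle misses at least $cn$ vertices.
\item[(b)] If $\nu>\nu_1$, then $G_n$ a.a.s.~has a perfect matching. If $\nu<\nu_1$, there is $c>0$ such that a.a.s.~every matching misses at least $cn$ vertices.
\end{itemize}
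\end{theorem}

\begin{theorem}\label{rate}
Let $0<\alpha<1/2$ and $\nu>\nu_2$. There are $c,C>0$ such that, for all large $n$,
$$
\exp\{-Cn^{1-2\alpha}\}\le\P(G_n\mbox{ has no Hamilton cycle})\le\exp\{-cn^{1-2\alpha}\}\,.
$$
The same holds for perfect matchings when $\nu>\nu_1$.
\end{theorem}

\begin{remark}
For $\alpha<1/2$ the threshold is unrelated to $2$-connectivity, in contrast with the Euclidean case. Cut the disk into six equal sectors. A.a.s.~each of them contains order $n^{1-2\alpha}$ vertices with $r\le1$. For large $n$ all these vertices form a clique, and each is adjacent to its entire sector, by the law of cosines and the inequality $\tanh(1/2)<\cos(\pi/3)$. Hence $G_n$ is a.a.s.~$k$-connected for every fixed $k$ and every $\nu>0$.
\end{remark}

\begin{remark}
At $\nu=\nu_b$ Theorem \ref{lln} gives $\df_b(G_n)=o(n)$ in probability. We do not decide whether the spanning structure exists exactly at the critical point, nor whether $\nu_1<\nu_2$. The constant $82\pi$ has not been optimized.
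\end{remark}

\section{Deficiency}\label{secdef}

\subsection{Flat approximation}
Give the $i$-th vertex of $G_n$ the position $x_i:=n\theta_i/(2\pi)$ and the weight $W_i:=F(r_i)^{-1/\beta}$. These variables are all independent, $x_i$ is uniform on $[0,n)$, and $W_i$ has law $\mu$. We say that a graph whose vertices carry positions and weights is {\it $(\lambda,M)$-rich} if two vertices are adjacent whenever
$$
|x-x'|\le\lambda\,(w\wedge M)(w'\wedge M)\,.
$$
The next lemma is a version of standard estimates, see \cite{GPP12,FM18}.

\begin{lemma}\label{flat}
\begin{itemize}
\item[(i)] If $\lambda<\nu/\pi$, there is $\eps>0$ such that $G_n$ is $(\lambda,\eps n)$-rich for all large $n$.
\item[(ii)] If $\lambda>\nu/\pi$, $K\ge1$ and $n$ is large, then any two adjacent vertices with $W_i,W_j\le K$ have positions at distance at most $\lambda W_iW_j$ on the circle $\R/n\mathbb Z$.
\end{itemize}
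\end{lemma}

\begin{proof}
Put $\hat w(r):=\e^{(R-r)/2}$. Since $F(r)=\e^{-\alpha(R-r)}(1-\e^{-\alpha r})^2/(1-\e^{-\alpha R})^2$, we have
\begin{equation}\label{weights}
(1-\e^{-\alpha r_i})^{1/\alpha}\,W_i\le\hat w(r_i)\le W_i\,.
\end{equation}
By the hyperbolic law of cosines, two points with radii $r,r'$ and angular distance $\varphi\in[0,\pi]$ are adjacent if and only if
\begin{equation}\label{cosines}
2\sinh r\,\sinh r'\,\sin^2(\varphi/2)\le\cosh R-\cosh(r-r')\,.
\end{equation}
Note also that $\e^{(R-r-r')/2}=(\nu/n)\,\hat w(r)\hat w(r')$.

(i) Fix $r_0\ge1$ and let $r,r'\in[r_0,R]$. The l.h.s.~of \eqref{cosines} is at most $\e^{r+r'}\varphi^2/8$ and the r.h.s.~is at least $\e^R(1-2\e^{-r_0})/2$. Therefore the two points are adjacent if
$$
|x-x'|\le\frac\nu\pi\,(1-2\e^{-r_0})^{1/2}\,\hat w(r)\hat w(r')\,.
$$
The ball of radius $R$ around a point of the disk is convex and contains the center. Moving a vertex radially towards the center thus preserves its edges, and the last criterion is valid for all radii once $r,r'$ are replaced by $r\vee r_0$, $r'\vee r_0$. With $\eps:=\e^{-r_0/2}/\nu$, \eqref{weights} gives $\hat w(r_i\vee r_0)\ge(1-\e^{-\alpha r_0})^{1/\alpha}(W_i\wedge\eps n)$. It remains to take $r_0$ large.

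(ii) By \eqref{weights} both radii are at least $R-2\log K$. Then \eqref{cosines} implies, uniformly, $\sin^2(\varphi/2)\le(1+o(1))\e^{R-r_i-r_j}=o(1)$. Hence $\varphi\le(2+o(1))(\nu/n)W_iW_j$, which is the claim.
\end{proof}

\subsection{Self-averaging}

\begin{proof}[Proof of Theorem \ref{lln}]
Let $t>1$. Dividing the positions by $t$ turns $\Gamma_{t\lambda}(\eta_{tm})$ into the graph $\Gamma_\lambda$ of a Poisson process of intensity $t\,\dd x\otimes\mu$ on $[0,m)$. This process can be obtained from $\eta_m$ by adding $(t-1)m$ points on average. Hence $|tf_b(t\lambda)-f_b(\lambda)|\le b(t-1)$, and $f_b$ is continuous.

For the positivity we use the obstruction found in \cite{FMMS21}. Let $K:=4^{1/\beta}$, so that $\mu((K,\infty))=1/4$. A point of weight at most $K$ with no other point within distance $\lambda K^2$ can only be matched to a point of weight larger than $K$. Taking expectations,
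$$
f_2(\lambda)\ge f_1(\lambda)\ge\tfrac34\,\e^{-2\lambda K^2}-\tfrac14\,,
$$
which is positive for small $\lambda$.

For the convergence we follow the scheme of \cite{DS21}. Fix $\lambda_-<\nu/\pi<\lambda_+$ and arbitrary $K,m\ge1$. Extend $(x_i,W_i)_{i\le n}$ to an infinite i.i.d.~sequence and realize $\eta_n$ as its first $N$ terms, where $N$ is an independent Poisson variable of mean $n$. Consider the mesoscopic boxes $Q_j:=[(j-1)m,jm)$ for $1\le j\le n/m$. We discard an index $i\le n\vee N$ if $i>n\wedge N$, if $W_i>K$, if $x_i$ lies in no box, or if $x_i$ is within distance $\lambda_+K^2$ of an endpoint of its box. The number $Z_n$ of discarded indices satisfies
$$
Z_n/n\le K^{-\beta}+2\lambda_+K^2/m+o(1)\qquad\mbox{in probability.}
$$
By Lemma \ref{flat}, for large $n$ the graph induced by $G_n$ on the remaining vertices has no edge between different boxes. Inside each box it contains $\Gamma_{\lambda_-}$ and is contained in $\Gamma_{\lambda_+}$. Consequently
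$$
\sum_j\df_b\big(\Gamma_{\lambda_+}(\eta_{Q_j})\big)-2bZ_n\le\df_b(G_n)\le\sum_j\df_b\big(\Gamma_{\lambda_-}(\eta_{Q_j})\big)+2bZ_n\,.
$$
Each sum has i.i.d.~integrable terms whose law does not depend on $n$. We apply the law of large numbers and then let $m\to\infty$, $K\to\infty$ and $\lambda_\pm\to\nu/\pi$, in this order.
\end{proof}

\section{Hamilton cycles and perfect matchings}\label{secsharp}

Given $H\ge1$, we call a vertex {\it heavy} if its weight is at least $H$ and {\it light} otherwise. Let $\mu_H$ be the restriction of $\mu$ to $[H,\infty)$ and let $\bar\mu_H:=H^\beta\mu_H$ be its normalization. A {\it $\delta$-reservoir} is a Poisson process of intensity $\delta\,\dd x\otimes\mu_H$.

We say that a light vertex of degree $d$ in a $b$-forest carries $b-d$ {\it holes}. Heavy vertices carry none. For fixed $b$, $\lambda$ and $H$ we put
$$
D(\omega):=\mbox{the least number of holes in a $b$-forest of }\Gamma_\lambda(\omega)\,.
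$$

The proof of Theorems \ref{main} and \ref{rate} rests on three statements. The first says that two reservoirs, however thin, remove all the holes. The second says that a third reservoir then closes the cycle. The last one extracts the three reservoirs from an arbitrarily small increase of $\nu$.

\begin{proposition}\label{holes}
Suppose that $f_b(\lambda)=0$, and let $H>1$ and $\delta>0$. Let $\zeta$ be a Poisson process of intensity $\dd x\otimes(\mu+2\delta\mu_H)$. Then $\P(D(\zeta_m)>0)\to0$ as $m\to\infty$. If $\beta<1$, this probability is at most $\exp\{-cm^{1-\beta}\}$ for large $m$.
\end{proposition}

\begin{lemma}\label{closing}
Let $\lambda,\delta>0$ and $H\ge1$ satisfy
\begin{equation}\label{bigH}
\delta\lambda H^{2-\beta}(1-2^{-\beta})(1-2^{-\beta/2})\ge12\,,
\end{equation}
and let $\xi$ be a $\delta$-reservoir. Outside an event whose probability tends to $0$ as $\ell\to\infty$, the set $\xi_\ell$ has the following property. Let $G$ be any finite $(\lambda,2\ell/(\lambda H))$-rich graph, with positions in $[0,\ell)$, whose vertex set contains $\xi_\ell$. If the vertices outside $\xi_\ell$ can be partitioned into paths with heavy ends, then $G$ is Hamiltonian. If $\beta<1$, the exceptional probability is at most $\exp\{-c\ell^{1-\beta}\}$ for large $\ell$.
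\end{lemma}

Here a single vertex is allowed as a path, and it counts as both of its ends.

\begin{lemma}\label{reservoir}
Let $\lambda<\nu/\pi$. There are $\delta,\eps>0$ such that for every large enough $H$ there is $\kappa\in[1/2,1]$ with the following property. One can couple $G_n$ with a Poisson process $\chi$ of intensity $\dd x\otimes(\mu+3\delta\mu_H)$ so that, for large $n$ and with probability at least $1-\e^{-cn}$, the vertices of $G_n$ can be given new positions in $[0,\kappa n)$ and new weights for which
\begin{itemize}
\item[(i)] $G_n$ is $(\lambda,\eps n)$-rich;
\item[(ii)] the vertex set consists of $\chi_{\kappa n}$ and of some extra vertices, all of them heavy.
\end{itemize}
\end{lemma}

The two lemmas are proved in Section \ref{seclemmas}. Proposition \ref{holes} is the core of the argument and occupies Section \ref{secholes}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{rate}]
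Theorem \ref{lln} and the bound $f_1\le f_2/2$ give $0<\nu_1\le\nu_2$. For $\beta=1$, condition \eqref{bigH} holds with $H=\delta=1$ and $\lambda=82$. In this case all vertices are heavy and $\eta$ is itself a reservoir, so $\Gamma_{82}(\eta_\ell)$ is a.a.s.~Hamiltonian by Lemma \ref{closing}. The deficiency of a Hamiltonian graph is $2$, and in general it is at most twice the number of vertices. Hence $f_2(82)=0$. Writing the weights as $U^{-1/\beta}$ with $U$ uniform on $(0,1)$, we see that lowering $\beta$ only adds edges. So $\nu_2\le82\pi$ for all $\beta\le1$.

If $\nu<\nu_b$, then $f_b(\nu/\pi)>0$. A cycle that misses $k$ vertices shows that $\df_2\le2(k+1)$, and every matching misses at least $\df_1$ vertices. The subcritical statements thus follow from Theorem \ref{lln}.

Now let $\nu>\nu_b$ and choose $\lambda\in(\nu_b/\pi,\nu/\pi)$, so that $f_b(\lambda)=0$. Take $\delta,\eps$ from Lemma \ref{reservoir}. Then fix $H>1$ so large that this lemma applies, \eqref{bigH} holds and $2/(\lambda H)\le\eps$. Put $\ell:=\kappa n$ and split $\chi$ into a process $\zeta$ as in Proposition \ref{holes} and a $\delta$-reservoir $\xi$.

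Divide $[0,\ell)$ into $\lceil1/(\lambda\eps)\rceil$ intervals of the same length $m\le\lambda\eps n$. By (i), a vertex of weight at least $\eps n$ is adjacent to every vertex of its interval. Hence $G_n$ contains $\Gamma_\lambda(\zeta_I)$ for each of these intervals $I$. By Proposition \ref{holes}, a.a.s.~the subgraph of $G_n$ induced by $\zeta_\ell$ has a $b$-forest without holes.

If $b=2$, this forest and the extra vertices form a partition of the complement of $\xi_\ell$ into paths with heavy ends. Lemma \ref{closing} gives a Hamilton cycle. If $b=1$, the forest is a matching. The vertices of $G_n$ that it misses are all heavy and include $\xi_\ell$, so by Lemma \ref{closing} they induce a Hamiltonian graph. Alternate edges of a Hamilton cycle of this graph complete the matching to a perfect one. This proves Theorem \ref{main}. For $\beta<1$, adding the exceptional probabilities gives the upper bound in Theorem \ref{rate}.

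For the lower bound let $\alpha<1/2$ and fix a point with radius in $[R-1,R]$. By \eqref{cosines}, a point of radius $r$ can be adjacent to it only if their angular distance is at most $C\e^{-r/2}$. A random vertex is therefore adjacent to it with probability at most
$$
C\int_0^R\e^{-r/2}\,\dd F(r)\le C\e^{-\alpha R}\int_0^\infty\e^{(\alpha-1/2)r}\,\dd r\le Cn^{-2\alpha}\,.
$$
With probability bounded away from $0$, the first two vertices have radii in $[R-1,R]$ and are not adjacent. They are then both isolated with conditional probability at least $(1-Cn^{-2\alpha})^{n}$, and two isolated vertices exclude both structures.
\end{proof}

\subsection{Proof of the lemmas}\label{seclemmas}

\begin{proof}[Proof of Lemma \ref{closing}]
For large $\ell$ write $\ell=u2^k$, with $k\ge1$ an integer and $\lambda H^2/2<u\le\lambda H^2$. For $0\le i\le k$, the intervals of {\it level} $i$ are those of the partition of $[0,\ell)$ into intervals of length $u2^i$. Since $2^kH\le2\ell/(\lambda H)$, any graph $G$ as in the statement has the following property, for integers $0\le p,q\le k$:
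\begin{equation}\label{levels}
\mbox{if }w\ge2^pH,\ w'\ge2^qH\mbox{ and }|x-x'|\le u2^{p+q},\mbox{ then $(x,w)$ and $(x',w')$ are adjacent.}
\end{equation}
Let $J:=\lceil k/2\rceil$. For each $0\le j<J$ and each interval $I$ of level $2j$ we want to select two points of $\xi_\ell$, the {\it connectors} of $I$. They must have weight at least $2^{j+1}H$ and be adjacent to all the other vertices in $I$ of weight at least $2^jH$. No point may be selected twice.

Split $\xi$ into independent $\delta_j$-reservoirs $\xi^{j}$, $j\ge0$, with $\delta_j:=\delta(1-2^{-\beta/2})2^{-\beta j/2}$. Fix $j<J$. For an interval $I$ of level $i\in(2j,k]$, let $N(I)$ be the number of points of $\xi^j$ in $I\times[2^{i-j}H,2^{i-j+1}H)$. By \eqref{levels}, each of these points can serve as a connector of any interval of level $2j$ contained in $I$. The $N(I)$ are independent Poisson variables, and by \eqref{bigH} their means satisfy
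$$
\E[N(I)]=\delta_j\,u2^i\,(2^{i-j}H)^{-\beta}(1-2^{-\beta})\ge6a_{i,j}\,,\qquad a_{i,j}:=2^{(1-\beta)i+\beta j/2}\ge1\,.
$$
Each interval of level $2j$ issues two requests, and we serve them greedily while going up the levels. The number $Z(I)$ of requests pending in $I$ equals $2$ at level $2j$. If $I',I''$ are the two halves of $I$, then
$$
Z(I)=\big(Z(I')+Z(I'')-N(I)\big)_+\,.
$$
This is a recursion of Derrida--Retaux type \cite{DR14}. Let $g_i:=\E[2^{Z(I)};\,Z(I)>0]$ for $I$ of level $i$. Then $g_{2j}=4$ and, by independence,
$$
g_i\le\E[2^{-N(I)}]\,(2g_{i-1}+g_{i-1}^2)\le\e^{-3a_{i,j}}(2+g_{i-1})\,g_{i-1}\,.
$$
Since $6\le\e^2$, induction gives $g_i\le\e^{-a_{i,j}}g_{i-1}\le4$. So the probability that some request is never served is at most
$$
\sum_{0\le j<J}4\exp\Big\{-2^{\beta j/2}\sum_{i=2j+1}^k2^{(1-\beta)i}\Big\}\,.
$$
The $j$-th term is at most $4\exp\{-2^{\beta j/2}\}$ and tends to $0$ as $k\to\infty$, so the sum tends to $0$ by dominated convergence. If $\beta<1$, the sum is at most $4k\exp\{-2^{(1-\beta)k}\}\le\exp\{-c\ell^{1-\beta}\}$.

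Suppose now that all connectors have been found, and let $G$ be as in the statement. We claim that for each $0\le j\le J$ the vertices of $G$, except for the connectors of the intervals of level at least $2j$, can be partitioned into paths whose ends have weight at least $2^jH$. For $j=0$ take the given paths, and add the unselected points of $\xi_\ell$ as one-vertex paths.

Assume the claim for some $j<J$. As long as two different paths have ends in a common interval of level $2j$, we join them by an edge, which exists by \eqref{levels}. When this stops, each interval of level $2j$ contains at most two ends. We prolong every end by a connector of its interval, and we add the unused connectors of this level as one-vertex paths. This proves the claim for $j+1$.

For $j=J$ the paths cover $G$, and all their ends are pairwise adjacent by \eqref{levels}. As $G$ has at least three vertices, concatenating the paths gives a Hamilton cycle.
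\end{proof}

\begin{proof}[Proof of Lemma \ref{reservoir}]
Choose $\lambda'<\nu/\pi$ and $a\in(1,2)$ with $\lambda a^2<\lambda'$, and let $\eps$ be given by Lemma \ref{flat}(i) for $\lambda'$. Put
$$
\delta:=(a^\beta-1)/12\,,\qquad\rho:=12\delta H^{-\beta}\in(0,1)\,,\qquad\kappa:=1-\rho/2\,,
$$
and let $H$ be so large that $\lambda a^2\le\kappa\lambda'$. The probability measure $(1-\rho)\mu+\rho\bar\mu_H$ gives mass at most $1\wedge(a/w)^\beta$ to $[w,\infty)$, so it is stochastically dominated by the law of $aW_i$. We can therefore give each vertex a type and a weight $w_i\le aW_i$, in an i.i.d.~way and independently of the positions, as follows. With probability $1-\rho$ the type is $1$ and $w_i$ has law $\mu$. With probability $\rho$ the type is $2$ and $w_i$ has law $\bar\mu_H$.

Let $n_1$ be the number of vertices of type $1$. Let $N_1,N_2$ be Poisson variables of means $\kappa n$ and $\kappa\rho n/4$, independent of each other and of the rest. Since $1-\rho<\kappa$ and $\kappa(1+\rho/4)<1$, the event $\{n_1\le N_1,\ N_1+N_2\le n\}$ has probability at least $1-\e^{-cn}$.

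On this event, divide by $H$ the weights of the first $N_1-n_1$ vertices of type $2$, which turns their law into $\mu$. These vertices and those of type $1$ form a first group. The next $N_2$ vertices of type $2$ form a second group. The remaining vertices are the extra ones, and they are heavy. Finally multiply all positions by $\kappa$. Off the event, form the two groups from fresh points with the same laws.

Given the types and $N_1,N_2$, the two groups are independent i.i.d.~samples. Hence they are independent Poisson processes on $[0,\kappa n)$, of intensities $\dd x\otimes\mu$ and $(\rho/4)\,\dd x\otimes\bar\mu_H=3\delta\,\dd x\otimes\mu_H$. This gives (ii). Property (i) follows from Lemma \ref{flat}(i), because $w_i\wedge\eps n\le a(W_i\wedge\eps n)$ and $\lambda a^2/\kappa\le\lambda'$.
\end{proof}

\subsection{Proof of Proposition \ref{holes}}\label{secholes}

We fix $b,\lambda,H,\delta$ as in the proposition and write $\zeta=\eta\cup\xi\cup\xi'$, where $\xi,\xi'$ are $\delta$-reservoirs and the three processes are independent. The following properties are immediate from the definition of $D$. For every point $z$,
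\begin{equation}\label{lip}
|D(\omega\cup\{z\})-D(\omega)|\le2\,,
\end{equation}
and for $w<H\le w'$,
\begin{equation}\label{mono}
D(\omega\cup\{(x,w')\})\le\min\big\{D(\omega),\,D(\omega\cup\{(x,w)\})\big\}\,.
\end{equation}
Moreover, a new heavy vertex adjacent to a vertex with a hole can be attached to it as a leaf. The result is again a $b$-forest, and we say that the hole has been {\it filled}.

We begin with the only step that uses the hypothesis $f_b(\lambda)=0$. It builds a forest in a mesoscopic box out of an optimal forest in a much larger one.

\begin{lemma}\label{restriction}
For every $m\ge1$ there is, on an enlarged probability space, a random $b$-forest $\cF$ of $\Gamma_\lambda(\eta_m)$ with the following property. Let $T\ge1$ and let $A\subseteq[0,m)$ be a Borel set at distance $d_A$ from $\R\setminus[0,m)$. Then the number of holes of $\cF$ with position in $A$ is at most $X+2N$, where $X\ge0$, $N$ is a Poisson variable, and
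$$
\E[X]\le2|A|\,(m^{-2}+2T^{-\beta})\,,\qquad\E[N]\le2\lambda H\int_1^Tw\,\mathbf 1_{\{\lambda Hw\ge d_A\}}\,\mu(\dd w)\,.
$$
\end{lemma}

\begin{proof}
Let $\eta^*$ have the law of $\eta$. Since $f_b(\lambda)=0$, there is $L\ge2m$ with $\E[\df_b(\Gamma_\lambda(\eta^*_L))]\le L/m^2$. Let $\cF^*$ be a $b$-forest attaining this deficiency. Translate $\eta^*$ and $\cF^*$ by $-S$, where $S$ is independent and uniform on $[0,L-m]$. The translated process has the same law as before and we take it as $\eta$. Let $\cF$ be the forest induced on $\eta_m$ by the translate of $\cF^*$.

For a vertex $v$ of $\cF^*$, let $X_v$ be $b-\deg_{\cF^*}(v)$ plus the number of its neighbors in $\cF^*$ of weight at least $T$. Degrees are at most $2$, so $\E[\sum_vX_v]\le L(m^{-2}+2T^{-\beta})$. Let $X$ be the sum of $X_v$ over the vertices that are translated into $A$. Given $\eta^*$, each vertex lands in $A$ with probability at most $|A|/(L-m)\le2|A|/L$. This gives the bound on $\E[X]$.

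Every hole in $A$ that is not counted by $X$ comes from an edge of $\cF^*$ between a light vertex in $A$ and a point $(x,w)\in\eta$ with $x\notin[0,m)$ and $w<T$. This point is within distance $\lambda Hw$ of $A$, and it is responsible for at most two holes. Let $N$ be the number of all points of $\eta$ with these three properties. For given $w$, the admissible positions have measure at most $2\lambda Hw$, and there are none if $\lambda Hw<d_A$.
\end{proof}

\subsubsection*{The case $\beta=1$}
Let $m\ge8$, let $k:=\lfloor\log_2m\rfloor-2$ and put $d(x):=x\wedge(m-x)$. We partition $[0,m)$ into the zones
$$
A_0:=\{d<2\}\,,\qquad A_j:=\{2^j\le d<2^{j+1}\}\quad(0<j<k)\,,\qquad A_k:=\{d\ge2^k\}\,.
$$
Each $A_j$ consists of one or two intervals of length at least $2^j$, and $|A_j|\le2^{j+3}$. Take the forest $\cF$ of Lemma \ref{restriction}, with $(\eta,\cF)$ independent of $(\xi,\xi')$, and let $Y_j$ be its number of holes in $A_j$. For $j\ge1$ and $t\ge1$, the lemma with $T=t2^j$ gives $Y_j\le X+2N$, where
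$$
\E[X]\le2/m+32/t\,,\qquad\E[N]\le2\lambda H\log^+(\lambda Ht)\,.
$$
Let $N_t$ be a Poisson variable of mean $2\lambda H\log^+(\lambda Ht)$. Since $Y_j\le\max\{2X,4N\}$, for every $y>0$ we get
\begin{equation}\label{ui}
\E[Y_j;\,Y_j>y]\le4/m+64/t+\E[4N_t;\,4N_t>y]\,.
\end{equation}

We fill the holes in $A_j$ using only points of $\xi_{A_j}$, so that different zones do not compete. Given $(\eta,\cF)$, a vertex in $A_j$ has a Poisson number of neighbors in $\xi_{A_j}$, with mean at least
$$
s_j:=\delta\int_H^\infty(\lambda w\wedge2^{j-1})\,\mu(\dd w)\,.
$$
As $\mu$ has infinite mean, $s_j\to\infty$. All the holes whose vertex has at least $Y_j$ such neighbors can be filled, one after the other. Hence the expected number $e_j(m)$ of holes left in $A_j$ satisfies
$$
e_j(m)\le y\,\P\big({\rm Poisson}(s_j)<y\big)+\E[Y_j;\,Y_j>y]\,.
$$
We use \eqref{ui}, recall that $m\ge2^{j+2}$, and let first $j$, then $y$ and then $t$ go to infinity. This shows that $\sup_me_j(m)\to0$ as $j\to\infty$. Since also $e_j(m)\le2|A_j|\le2^{j+4}$, we conclude that
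$$
\E[D(\eta_m\cup\xi_m)]\le\sum_{j=0}^ke_j(m)=o(\log m)\,.
$$

Put $s:=(\delta\lambda/4)\log m$. By Markov's inequality, a.a.s.~an optimal forest of $\eta_m\cup\xi_m$ has at most $s$ holes. Given $\eta$ and $\xi$, each vertex has a Poisson number of neighbors in $\xi'_m$, with mean at least $\delta\int_H^\infty(\lambda w\wedge\frac m2)\,\mu(\dd w)\ge2s$ for large $m$. So with conditional probability at least $1-s\e^{-s/4}$ every vertex with a hole has at least $s$ neighbors in $\xi'_m$. All the holes can then be filled. This proves the proposition for $\beta=1$.

\subsubsection*{The case $\beta<1$}
Lemma \ref{restriction} with $A=[0,m)$ and $T=m$ gives
\begin{equation}\label{mean}
\E[D(\eta_m)]\le Cm^{1-\beta}\,,\qquad m\ge1\,.
\end{equation}
A light vertex has order $\delta m^{1-\beta}$ neighbors in a reservoir, and $\delta$ is small, so \eqref{mean} is not sufficient by itself. The next lemma spends the first reservoir to obtain an exponential moment. Although $D$ is not monotone in the light points, \eqref{mono} allows us to bound their influence by a derivative. We then differentiate a norm along a curve of exponents, as in Gross's proof of hypercontractivity \cite{G75}.

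\begin{lemma}\label{concentration}
There is $t_0\in(0,1/2]$ such that, with $\sigma_0:=t_0/4$, for all $m>0$
$$
\log\E\big[\e^{\sigma_0D(\eta_m\cup\xi_m)}\big]\le\sigma_0\,\E\big[D(\eta_{m/(1-t_0)})\big]\,.
$$
\end{lemma}

\begin{proof}
Choose $t_0\in(0,1/2]$ with $(H^{-\beta}+2t_0)/(1-t_0)\le(1+\delta)H^{-\beta}$ and put $m':=m/(1-t_0)$. Let $\mu_<:=\mu-\mu_H$ be the light part of $\mu$. For $t\in[0,t_0]$ define
$$
\mu^t:=(1-t)\mu_<+(H^{-\beta}+2t)\bar\mu_H\,,
$$
so that $\mu^0=\mu$. Let $\E_t$ refer to a Poisson process $\omega$ of intensity $\dd x\otimes\mu^t$ with positions in $[0,m')$. For $\sigma>0$ set
$$
g(x,w):=\e^{\sigma(D(\omega\cup\{(x,w)\})-D(\omega))}-1\,,\qquad h(x):=-\int g(x,w)\,\bar\mu_H(\dd w)\,.
$$
By \eqref{mono}, $g(x,w)\le0$ for heavy $w$, so that $h(x)=\int|g(x,w)|\,\bar\mu_H(\dd w)$. Again by \eqref{mono}, for light $w$ we have $g(x,w)+h(x)\ge0$, and thus $|g|\le(g+h)+h$. It follows that
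\begin{equation}\label{influence}
\int|g|\,\dd\mu^t\le\int(g+h)\,\dd\mu_<+(1+2t)h\le2V\,,\qquad V(x):=\int g(x,w)\,\mu_<(\dd w)+2h(x)\,.
\end{equation}
In the last step we used $t\le1/2$ and $V\ge\int(g+h)\,\dd\mu_<+h$.

Let $\Psi(t,\sigma):=\E_t[\e^{\sigma D}]$. This is a smooth function, because $D$ is at most twice the number of points. By Theorem \ref{russo},
$$
\partial_t\Psi=-\E_t\Big[\e^{\sigma D}\int_0^{m'}V(x)\,\dd x\Big]\,.
$$
Next we apply Theorem \ref{wu} to $\sigma D$. We have $z\e^z-\e^z+1\le z(\e^z-1)$ for all $z\in\R$, and by \eqref{lip} only values $|z|\le2\sigma$ occur. Together with \eqref{influence} this gives
$$
\sigma\,\partial_\sigma\Psi-\Psi\log\Psi\le2\sigma\,\E_t\Big[\e^{\sigma D}\int_0^{m'}\!\!\int|g|\,\dd\mu^t\,\dd x\Big]\le-4\sigma\,\partial_t\Psi\,.
$$
For $\Phi:=\sigma^{-1}\log\Psi$ this reads $\partial_\sigma\Phi+4\,\partial_t\Phi\le0$. So $t\mapsto\Phi(t,t/4)$ is non-increasing on $(0,t_0]$, and its limit as $t\downarrow0$ is $\E_0[D]$. Hence
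$$
\log\E_{t_0}[\e^{\sigma_0D}]\le\sigma_0\,\E[D(\eta_{m'})]\,.
$$
Finally take $\omega$ at time $t_0$ and multiply its positions by $1-t_0$. This only adds edges, and it yields a process on $[0,m)$ of intensity $\dd x\otimes\mu^{t_0}/(1-t_0)$. By the choice of $t_0$, we obtain a copy of $\eta_m\cup\xi_m$ by adding heavy points to it. Neither operation increases $D$.
\end{proof}

We can now conclude. Write $\omega:=\eta\cup\xi$ and let $\cF$ be a $b$-forest of $\Gamma_\lambda(\omega_m)$ with exactly $D(\omega_m)$ holes. For an interval $I\subseteq[0,m)$, let $Y(I)$ be the number of holes of $\cF$ in $I$. Let $B(I)$ be the number of points $(x,w)\in\omega_I$ within distance $\lambda Hw$ of $\R\setminus I$. We claim that
\begin{equation}\label{exchange}
Y(I)\le D(\omega_I)+2B(I)\,.
\end{equation}
Indeed, delete from $\cF$ all the edges with an endpoint in $I$, and insert an optimal forest of $\Gamma_\lambda(\omega_I)$. The result is a $b$-forest with $D(\omega_I)$ holes in $I$. Each new hole outside $I$ comes from a deleted edge between a light vertex and one of the points counted by $B(I)$, so there are at most $2B(I)$ of them. The optimality of $\cF$ gives \eqref{exchange}.

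The variable $B(I)$ is Poisson, with mean at most $(1+\delta)\int(2\lambda Hw\wedge|I|)\,\mu(\dd w)\le C|I|^{1-\beta}$. We bound $D(\omega_I)$ by Lemma \ref{concentration}, \eqref{mean} and Markov's inequality. By \eqref{exchange} there is thus a constant $C_1$ such that, whenever $|I|\ge1$,
\begin{equation}\label{noclump}
\P\big(Y(I)>C_1|I|^{1-\beta}\big)\le2\exp\{-c|I|^{1-\beta}\}\,.
\end{equation}
Let $\mathcal R(I)$ be the set of points of $\xi'$ in $I\times[\,|I|/\lambda,\,2|I|/\lambda)$. Each of them is adjacent to every vertex in $I$. If $|I|\ge\lambda H$, their number is Poisson with mean $2c_1|I|^{1-\beta}$, where $c_1:=\delta\lambda^\beta(1-2^{-\beta})/2$. Hence
\begin{equation}\label{supply}
\P\big(\#\mathcal R(I)<c_1|I|^{1-\beta}\big)\le\exp\{-c|I|^{1-\beta}\}\,.
\end{equation}

We may assume $C_1>c_1$. Fix an integer $k$, not depending on $m$, such that
$$
(1-c_1/C_1)^k\,C_1\le c_1\,.
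$$
For $0\le i\le k$, the intervals of generation $i$ are obtained by cutting $[0,m)$ into $2^i$ equal parts. The sets $\mathcal R(I)$ of all these intervals are pairwise disjoint. By \eqref{noclump} and \eqref{supply}, for large $m$ and with probability at least $1-\exp\{-cm^{1-\beta}\}$, all these intervals satisfy
$$
Y(I)\le C_1|I|^{1-\beta}\qquad\mbox{and}\qquad\#\mathcal R(I)\ge c_1|I|^{1-\beta}\,.
$$
On this event we go through the generations $k,k-1,\dots,1$, and in each interval $I$ we fill as many of the remaining holes as possible with the points of $\mathcal R(I)$. Each generation removes at least a fraction $c_1/C_1$ of the holes that are still present. In the end at most
$$
(1-c_1/C_1)^k\,C_1m^{1-\beta}\le c_1m^{1-\beta}\le\#\mathcal R([0,m))
$$
holes are left, and the points of $\mathcal R([0,m))$ fill them all. Thus $D(\zeta_m)=0$, and the proof of Proposition \ref{holes} is complete.\qed

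\appendix
\section{Margulis--Russo formula and modified logarithmic Sobolev inequality}\label{app}

Let $\Lambda$ be a finite measure and let $\phi$ be a measurable function of finite point configurations with $|\phi(\omega)|\le C(1+\#\omega)$. Write $\Delta_z\phi(\omega):=\phi(\omega\cup\{z\})-\phi(\omega)$. The first result follows by differentiating the expansion of the expectation in the number of points, see \cite[Chapter 19]{LP18}. The second is due to Wu \cite{W00}.

\begin{theorem}[Margulis--Russo formula for Poisson processes]\label{russo}
Let $q$ be a bounded measurable function with $1+tq>0$ for $t\in[0,t_0]$, and let $\E_t$ refer to a Poisson process of intensity $(1+tq)\Lambda$. Then
$$
\frac{\dd}{\dd t}\,\E_t[\e^\phi]=\E_t\Big[\e^\phi\int\big(\e^{\Delta_z\phi}-1\big)\,q(z)\,\Lambda(\dd z)\Big]\,.
$$
\end{theorem}

\begin{theorem}[Modified logarithmic Sobolev inequality]\label{wu}
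For a Poisson process of intensity $\Lambda$,
$$
\E[\phi\,\e^\phi]-\E[\e^\phi]\log\E[\e^\phi]\le\E\Big[\e^\phi\int\big(\Delta_z\phi\,\e^{\Delta_z\phi}-\e^{\Delta_z\phi}+1\big)\,\Lambda(\dd z)\Big]\,.
$$
\end{theorem}

\end{document}
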